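\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\title{Global stability of the constant equilibrium and its failure in attraction-repulsion chemotaxis systems with logistic source on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic-elliptic-elliptic system
$$
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(u\nabla v_1)+\chi_2\nabla\cdot(u\nabla v_2)+u(a-bu),\\
0=\Delta v_i-\lambda_iv_i+\mu_iu,\qquad i=1,2,
\end{cases}
$$
on $\R^N$. Salako and Shen found an explicit number $\Theta$ such that solutions are global and bounded if $b>\Theta$, and strictly positive solutions converge to $a/b$ if $b>2\Theta$. They asked whether $b>\Theta$ already implies convergence. First, we weaken the condition $b>2\Theta$ whenever $\Theta>0$. In particular, for every $N$ and every $a$, it suffices that $b\ge\frac{11}{6}\Theta$ when attraction dominates, and that $b\ge\frac75\Theta$ when there is no repellent. Next, we answer the question in the negative. For a suitable repellent, $b$ slightly larger than $\Theta$ and $N$ large, we exhibit strictly positive solutions that oscillate for all time, although the constant equilibrium is linearly stable. Thus, when attraction dominates, the best dimension-free constant in front of $\Theta$ lies strictly between $1$ and $2$.
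\end{abstract}

\section{Introduction and the Statement of the Main Results}

Models of Keller-Segel type \cite{KeSe} describe cells that move in response to chemicals which they produce themselves. When there are both an attractant and a repellent, as in \cite{Luca}, the chemicals diffuse fast and the cells grow logistically, one is led to
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(u\nabla v_1)+\chi_2\nabla\cdot(u\nabla v_2)+u(a-bu),& x\in\R^N,\ t>0,\\
0=\Delta v_1-\lambda_1v_1+\mu_1u,& x\in\R^N,\ t>0,\\
0=\Delta v_2-\lambda_2v_2+\mu_2u,& x\in\R^N,\ t>0,\\
u(\cdot,0)=u_0.
\end{cases}
\end{equation}
Here $\chi_i\ge0$ and $a,b,\lambda_i,\mu_i>0$. The initial function $u_0\ge0$ belongs to the space $C^b_{\rm unif}(\R^N)$ of bounded uniformly continuous functions. We say that the constant equilibrium is {\it globally stable} if, whenever $\inf u_0>0$, the classical solution is global and
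\begin{equation}\label{stab}
\lim_{t\to\infty}\Big[\big\|u(\cdot,t;u_0)-\tfrac ab\big\|_\infty+\sum_{i=1}^2\big\|\lambda_iv_i(\cdot,t;u_0)-\tfrac ab\mu_i\big\|_\infty\Big]=0.
\end{equation}

Let $\Theta=\chi_1\mu_1-\chi_2\mu_2+M$, where
$$
M=\min_{\{i,j\}=\{1,2\}}\frac{(\chi_2\mu_2\lambda_2-\chi_1\mu_1\lambda_1)_++\chi_i\mu_i(\lambda_1-\lambda_2)_+}{\lambda_j}.
$$
Salako and Shen \cite[Theorems A and B, Remarks 1.1 and 1.2]{SaSh} proved the following.

\smallskip
\noindent$\bullet$ {\it If $b>\Theta$, then every solution of \eqref{main} is global and bounded.}

\smallskip
\noindent$\bullet$ {\it If $b>2\Theta$, then the constant equilibrium is globally stable.}

\smallskip
\noindent In \cite[Remark 1.2(5)]{SaSh} they asked whether $b>\Theta$ is enough for global stability.

The factor $2$ goes back to Tello and Winkler \cite{TeWi}, who treated bounded domains with $\chi_2=0$, where $\Theta=\chi_1\mu_1$. It appears on unbounded domains in \cite{BaSh,HaHe,SaSh1}, and recently in \cite[Proposition 1.2]{Sh}. Lyapunov functionals as in \cite{BaWi,HeZh} lead to conditions of a different kind, such as $b>\frac14\chi_1\mu_1\sqrt{a/\lambda_1}$. These rely on the diffusion of the cells and deteriorate as $a/\lambda_1\to\infty$.

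In the current paper we show that the factor $2$ can be lowered, but not to $1$. Put
\begin{equation}\label{H}
H=\int_0^\infty\big(\chi_1\mu_1\lambda_1e^{-\lambda_1y}-\chi_2\mu_2\lambda_2e^{-\lambda_2y}\big)_+\,dy .
\end{equation}
We say that {\it attraction dominates} if $M=0$. This means that either $\chi_2=0$, or $\lambda_1\le\lambda_2$ and $\chi_2\mu_2\lambda_2\le\chi_1\mu_1\lambda_1$. In that case $H=\Theta=\chi_1\mu_1-\chi_2\mu_2$.

\medskip
\noindent{\bf Theorem A.} {\it Let $N\ge1$ and $a>0$. The constant equilibrium of \eqref{main} is globally stable in each of the following cases:
\begin{itemize}
\item[(1)] $b>2H$;
\item[(2)] $M=0$ and $b\ge\frac{11}{6}H$;
\item[(3)] $\chi_2=0$ or $\lambda_1=\lambda_2$, and $b\ge\frac75H$.
\end{itemize}}

\begin{rk}
\begin{description}
\item[(i)] Theorem A strictly improves \cite[Theorem B]{SaSh} whenever $\Theta>0$. If $M=0$, this is (2). If $M>0$, then the function inside the brackets in \eqref{H} is the difference of two positive functions with integrals $\Theta$ and $M$, so $H<\Theta$. Part (1) is only a sharper use of the argument in \cite{SaSh}. Parts (2) and (3) need a new estimate.
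\item[(ii)] For the classical Keller-Segel system with logistic source, (3) replaces $b>2\chi_1\mu_1$ by $b\ge\frac75\chi_1\mu_1$.
\end{description}
\end{rk}

Our second result answers the question of Salako and Shen.

\medskip
\noindent{\bf Theorem B.} {\it Let $\lambda_1=1<\lambda_2$ and $\chi_1\mu_1=\lambda_2\chi_2\mu_2>0$, so that $M=0$. There is $\kappa>1$, depending only on $\lambda_2$, with the following property. For every $b\in(\Theta,\kappa\Theta)$ there are $L$ and $N_0$ such that, if $N\ge N_0$ and $a=(N/2)^{3/2}$, then the constant equilibrium of \eqref{main} is not globally stable. More precisely, let $u_0\in C^b_{\rm unif}(\R^N)$ be any radial function with
$$
0\le u_0\le\frac a{b-\Theta},\qquad u_0(x)=\frac a{b-\Theta}\,e^{-|x|^2/4}\quad\text{for }|x|^2\le LN.
$$
Then $u(0,t;u_0)$ has no limit as $t\to\infty$, and
$$
\liminf_{t\to\infty}u(0,t;u_0)\le e^{-N}\frac ab .
$$}

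\begin{rk}
\begin{description}
\item[(i)] The equilibrium in Theorem B is linearly stable. By \eqref{eq} and \eqref{J} below, every Fourier mode of the linearization decays at rate at least $a(1-\Theta/b)$. The ratio $\chi_2\mu_2/(\chi_1\mu_1)=1/\lambda_2$ may be arbitrarily small.
\item[(ii)] One may take $u_0$ with positive infimum, or with compact support. Hence $b>\Theta$ does not imply convergence to $a/b$ behind a spreading front either (compare \cite[Theorem D]{SaSh}).
\item[(iii)] Let $\kappa^*$ be the infimum of the numbers $\kappa\ge1$ such that $M=0$ and $b>\kappa\Theta$ imply global stability for all $N$ and $a$. Theorems A and B give
$$
1<\kappa^*\le\tfrac{11}6 .
$$
We do not determine $\kappa^*$. Nor do we decide whether $b>\Theta$ suffices in a given low dimension, or when $\chi_2=0$.
\end{description}
\end{rk}

We close the introduction with some comments on the proofs. The comparison argument of \cite{TeWi,SaSh} bounds the signal by $\sup u$. For Theorem A we derive instead a parabolic inequality for the signal, with constants independent of $N$. It comes from Bochner's identity, a familiar tool for fully parabolic chemotaxis systems \cite{Wi}.

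For Theorem B we use that, as $N\to\infty$, the signal at a given radius becomes an average of the density over larger radii only. The repellent cancels the contribution of the nearest radii. This acts like the delay in the delayed logistic equation \cite{Wr} and produces an overshoot. A colony growing in an almost empty ball forms a thin dense shell. The shell empties the ball behind it and moves away, and the colony then grows again from the center. We make this precise with the logarithmic transformation and the relaxed limits of \cite{EvSo,BaPe}.

Section 2 contains the proof of Theorem A. In section 3 we describe radial solutions in the limit $N\to\infty$. In section 4 we follow one cycle of the limit and prove Theorem B.

\section{Asymptotic stability of the constant equilibrium}

In this section we prove Theorem A. Put
$$
\ep=\frac{\lambda_1}a,\qquad\lambda=\frac{\lambda_2}{\lambda_1},\qquad\alpha_i=\frac{\chi_i\mu_i}b,\qquad\chi=\alpha_1-\alpha_2,
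$$
and replace $u(x,t)$ by $\frac bau(x/\sqrt{\lambda_1},t/a)$. Let $G_\lambda=\lambda(\lambda-\Delta)^{-1}=\int_0^\infty\lambda e^{-\lambda y}e^{y\Delta}dy$. Then \eqref{main} becomes
\begin{equation}\label{eq}
\begin{gathered}
u_t=\ep\Delta u-\nabla V\cdot\nabla u+u\big(1-W-(1-\chi)u\big),\\
V=\alpha_1G_1u-\frac{\alpha_2}\lambda G_\lambda u,\qquad W=\alpha_1G_1u-\alpha_2G_\lambda u=\Delta V+\chi u,
\end{gathered}
\end{equation}
and \eqref{stab} is equivalent to $\|u(\cdot,t)-1\|_\infty\to0$. By \cite[Lemma 2.1]{SaSh}, there is a unique nonnegative classical solution, which exists as long as it stays bounded. By parabolic regularity, a bounded solution has bounded derivatives of every order for $t\ge1$. For a bounded function $f$ we write $\ol f=\limsup_{t\to\infty}\sup_xf$ and $\ul f=\liminf_{t\to\infty}\inf_xf$.

\begin{lem}\label{rect}
Suppose that $h:=H/b<1$. Then $u$ is global and bounded, and
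\begin{equation}\label{Wb}
h\ul u-(h-\chi)\ol u\le\ul W\le\ol W\le h\ol u-(h-\chi)\ul u.
\end{equation}
If $\inf u_0>0$, then
\begin{equation}\label{ub}
(1-\chi)\ol u\le(1-\ul W)_+,\qquad(1-\chi)\ul u\ge1-\ol W.
\end{equation}
\end{lem}

\begin{proof}
We have $W=\int_0^\infty(\alpha_1e^{-y}-\alpha_2\lambda e^{-\lambda y})e^{y\Delta}u\,dy$. The positive and negative parts of the weight have integrals $h$ and $h-\chi$. In particular $\chi\le h<1$.

If $m$ is the supremum of $u$ over a compact time interval, then $W\ge-(h-\chi)m$ there. The comparison principle gives $m\le\max\{\|u_0\|_\infty,\frac{1+(h-\chi)m}{1-\chi}\}$, whence $m\le\max\{\|u_0\|_\infty,\frac1{1-h}\}$. So $u$ is global and bounded, and \eqref{Wb} follows. If $\inf u_0>0$, then $\inf u(\cdot,t)>0$ for all $t$. Comparison with logistic ordinary differential equations, started at a large time, yields \eqref{ub}.
\end{proof}

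In the next two lemmas we assume $M=0$ and $0<\chi<1$. If $\chi_2=0$, we may take $\lambda=1$. Thus $\lambda\ge1$ and $\theta:=\alpha_2(\lambda-1)/\chi\in[0,1]$. The resolvent identity gives
\begin{equation}\label{J}
W=\chi w,\qquad w=Ju,\qquad J=G_1(1-\theta+\theta G_\lambda)=\int_0^\infty k(y)e^{y\Delta}dy,
\end{equation}
where $k(y)=(\alpha_1e^{-y}-\alpha_2\lambda e^{-\lambda y})/\chi$ is a probability density. Each of the operators $J$, $(1-\Delta)J$ and
$$
J':=\Big(1-\frac\Delta\lambda\Big)J=\Big(1-\frac1\lambda\Big)J+\frac1\lambda(1-\Delta)J
$$
is the convolution with a probability measure.

\begin{lem}\label{boch}
For $t\ge1$,
\begin{equation}\label{wineq}
w_t-\ep\Delta w\le w-\chi J(uw)-(1-\chi)J(u^2)+\frac{\chi\theta^2}4\big(J(u^2)-w^2\big).
\end{equation}
\end{lem}

\begin{proof}
Since $\chi u=\chi w-\Delta V$ and $\nabla V\cdot\nabla\Delta V=\frac12\Delta|\nabla V|^2-|D^2V|^2$, we have
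$$
-\nabla V\cdot\nabla u\le-\nabla V\cdot\nabla w+\frac1{2\chi}\Delta|\nabla V|^2 .
$$
Let $z=G_\lambda u$, so that $V-\chi w=\chi\theta z/\lambda$. As $J\Delta\phi\le J\phi$ for $\phi\ge0$, we get
$$
-J(\nabla V\cdot\nabla u)\le\frac1{2\chi}J\big(|\nabla(V-\chi w)|^2\big)=\frac{\chi\theta^2}{2\lambda^2}J(|\nabla z|^2).
$$
Next, $(1-\frac\Delta\lambda)z^2=2uz-z^2-\frac2\lambda|\nabla z|^2\le u^2-\frac2\lambda|\nabla z|^2$. We apply $J$ and use $J'(z^2)\ge(J'z)^2=w^2$. This gives $\frac2\lambda J(|\nabla z|^2)\le J(u^2)-w^2$. Now \eqref{wineq} follows by applying $J$ to \eqref{eq}.
\end{proof}

\begin{lem}\label{overlap}
At each time, $w-Jw\le\frac{\sqrt5}4(\sup u-\inf u)$.
\end{lem}

\begin{proof}
We have $w-Jw=\int_0^\infty(k-k*k)(y)e^{y\Delta}u\,dy$, so it suffices to bound $\int(k-k*k)_+$. The function $k$ is log-concave. Hence $(k*k)/k$ is increasing, and $k-k*k$ changes sign once. With $F(y)=\int_y^\infty k$, it follows that
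$$
\int_0^\infty(k-k*k)_+=\max_y\int_0^y(k-k*k)=\max_y\,(k*F)(y)\le\|k\|_{L^2}\|F\|_{L^2}.
$$
Direct integration gives $\|k\|_{L^2}^2=\frac{\lambda+(1-\theta)^2}{2(1+\lambda)}$ and $\|F\|_{L^2}^2=\frac{(\lambda+\theta)^2+\lambda}{2\lambda(1+\lambda)}$. Since $(2-\theta)(2+\theta/\lambda)\ge2+1/\lambda$,
$$
4\|k\|_{L^2}^2\|F\|_{L^2}^2=1+\frac{\theta^2}\lambda-\frac{\theta^2(2-\theta)(2+\theta/\lambda)}{(1+\lambda)^2}\le1+\frac{\theta^2\lambda}{(1+\lambda)^2}\le\frac54 .
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem A]
(1) If $\ul W\ge1$, then $\ol u=0$ by \eqref{ub}, which contradicts \eqref{Wb}. Hence Lemma \ref{rect} gives $(1-h)\ol u\le1-h\ul u$ and $(1-h)\ul u\ge1-h\ol u$. As $h<\frac12$, we get $\ol u=\ul u=1$.

In (2) and (3) we may assume $H>0$, and then $M=0$ and $h=\chi$. Put $\beta=\frac\chi{1-\chi}$ and $\omega=(\ol w-1)_+$. From \eqref{ub} and $\ul w\ge\ul u$ we obtain
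\begin{equation}\label{om}
\ul u\ge1-\beta\omega,\qquad\ol u\le1+\beta^2\omega,\qquad\ol w\le\ol u\le\frac1{1-\chi}.
\end{equation}

(2) Here $\chi\le\frac6{11}$ and $\beta\le\frac65$. Let $\sigma_u^2=J(u^2)-w^2$ and $\sigma_w^2=J(w^2)-(Jw)^2$. By the Cauchy-Schwarz inequality, $J(uw)\ge wJw-\sigma_u\sigma_w$. So \eqref{wineq} yields
\begin{align*}
w_t-\ep\Delta w&\le w(1-w)+\chi w(w-Jw)+\chi\sigma_u\sigma_w-\Big(1-\frac{5\chi}4\Big)\sigma_u^2\\
&\le w(1-w)+\chi w(w-Jw)+\frac{\chi^2}{4-5\chi}\cdot\frac{(\sup w-\inf w)^2}4 .
\end{align*}
By \eqref{om} and $\chi(1+\beta)=\beta$, we have $\chi(\ol u-\ul u)\le\beta^2\omega$ and $\chi(\ol w-\ul w)\le\beta\omega$. Suppose that $\omega>0$. Lemma \ref{overlap} and the comparison principle give
$$
\ol w\,\omega\le\frac{\sqrt5}4\beta^2\,\ol w\,\omega+\frac{\beta^2\omega^2}{4(4-5\chi)}.
$$
Since $\omega/\ol w\le\chi$ by \eqref{om}, this implies
$$
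1\le\beta^2\Big(\frac{\sqrt5}4+\frac\chi{4(4-5\chi)}\Big)\le\frac{36}{25}\Big(\frac{\sqrt5}4+\frac3{28}\Big)<0.96,
$$
which is absurd. Hence $\omega=0$, and $\ol u=\ul u=1$ by \eqref{om}.

(3) Here $\theta=0$, $J=G_1$ and $\chi\le\frac57$. From $(1-\Delta)w^2\le2uw-w^2$ we get $J(2uw-w^2)\ge w^2$. The number $\nu=\frac12(1+\sqrt{1-\chi^2})$ satisfies $(2\nu-\chi)^2=4\nu(1-\chi)$, so
$$
\chi uw+(1-\chi)u^2\ge\nu(2uw-w^2).
$$
Therefore \eqref{wineq} gives $w_t-\ep\Delta w\le w-\nu w^2$, and $\ol w\le1/\nu<1.177$. By \eqref{om} and $\beta\le\frac52$, we have $u\ge0.55$ for large $t$. The function $\frac{u\log u}{u-1}$ is increasing and exceeds $0.73$ at $u=0.55$. Hence, for large $t$, the function $\Phi=u\log u-u+1\in[0,(u-1)^2]$ satisfies
$$
\Phi_t-\ep\Delta\Phi+\nabla\cdot(\Phi\nabla V)\le\chi(u-1)(u-w)-0.73(u-1)^2\le-0.01\,\Phi-\chi(u-1)(w-1).
$$
Let $\varphi(x)=\exp(-\gamma\sqrt{1+|x-x_0|^2})$ with $\gamma>0$ small. Since $u-1=(1-\Delta)(w-1)$,
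$$
\int\varphi\,(u-1)(w-1)=\int\varphi|\nabla w|^2+\int\Big(\varphi-\frac12\Delta\varphi\Big)(w-1)^2\ge0.
$$
As $\nabla V$ is bounded, $\frac d{dt}\int\varphi\Phi\le(C\gamma-0.01)\int\varphi\Phi$. So $\int\varphi\Phi\to0$, uniformly in $x_0$. Since $\nabla u$ is bounded, $u\to1$ uniformly.
\end{proof}

\section{Radial solutions in large dimensions}

In this section we prepare the proof of Theorem B. From now on the parameters are those of that theorem. In the notation of section 2, put
$$
B=\frac\chi{1-\chi}=\frac\Theta{b-\Theta},\qquad n=\frac N2,\qquad\text{so that}\qquad\ep=n^{-3/2},\quad\theta=1.
$$
The condition $\Theta<b<\kappa\Theta$ means that $B$ is large. We fix such a $B$, and $o(1)$ refers to $n\to\infty$ unless stated otherwise.

For a radial solution of \eqref{eq} we use the variables
$$
s=\frac{|x|^2}{2N},\qquad\tau=\frac tn,\qquad q=(1-\chi)u.
$$
Then $\Delta=\frac sn\partial_s^2+\partial_s$. Every radial function satisfies $\phi_s=\av{\Delta\phi}$, where
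$$
\av f(s)=\int_0^\infty e^{-y}f(se^{-y/n})\,dy
$$
is the mean of $f$ over the ball. Equation \eqref{eq} becomes
\begin{equation}\label{q}
q_\tau=\ep s\,q_{ss}+Aq_s+nq(1-W-q),\qquad A=n\ep-s\av W+Bs\av q,
\end{equation}
with $W=G_1z$ and, from now on, $z=BG_\lambda q$. The bound $0\le q\le1$ is preserved, and we only consider nonzero solutions that satisfy it. Then $0\le W,z\le B$, and
\begin{equation}\label{Wz}
z_s=\lambda\av{z-Bq},\qquad W_s=\av{W-z}.
\end{equation}
Hence $|z_s|\le\lambda B$, $|W_s|\le B$, $|W_{ss}|\le(1+\lambda)B$ and $|W-\av W|\le Bs/n$.

Put
$$
S=100\log B,\qquad S'=S+5,\qquad\eta=B^{-1},\qquad\zeta(s)=(1-s/S')^2 .
$$
Let $\mathcal G$ be the set of Lipschitz functions $g$ on $[0,\infty)$ with $g(0)=0$ and $\frac1{4+s}\le g'(s)\le1$ a.e.

\begin{defin}
A radial solution is {\rm primed} at time $\tau_0$ if it is defined for $\tau\ge\tau_0-n^{-1/2}$ and, for some $g\in\mathcal G$,
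$$
e^{-n(g+\eta)}\le q(\cdot,\tau_0)\le e^{-n(g-\eta)}\ \text{ on }[0,S],\qquad q(\cdot,\tau_0)\ge\zeta e^{-n(s+\eta)}\ \text{ on }[0,S'].
$$
\end{defin}

Nothing is required for $s>S'$. We shall show that a primed solution becomes primed again. We begin with two local estimates. Let $C_0=3BS'$, so that $s+|A|\le C_0$ on $[0,S'+1]$.

\begin{lem}\label{local}
Let $s_0\in[0,S']$, $0<3C_0h\le1$ and $\mathcal I=\{s\ge0:|s-s_0|\le3C_0h\}$. Let $Q_\pm(\tau)$ solve
$$
Q_+'=nQ_+\big(1-\min_{\mathcal I}W-Q_+\big),\qquad Q_-'=nQ_-\big(1-\max_{\mathcal I}W-Q_-\big),
$$
with $Q_+(\tau_0)=\max_{\mathcal I}q(\cdot,\tau_0)$ and $Q_-(\tau_0)=\min_{\mathcal I}q(\cdot,\tau_0)$. Then, for $|s-s_0|\le C_0h$ and $0\le\tau-\tau_0\le h$,
$$
Q_-(\tau)-2e^{nh-C_0h/\ep}\le q(s,\tau)\le Q_+(\tau)+2e^{nh-C_0h/\ep}.
$$
\end{lem}

\begin{proof}
Take $\tau_0=0$. The function $E=e^{n\tau}\sum_\pm\exp\big(\frac{\pm(s-s_0)+C_0\tau-3C_0h}\ep\big)$ satisfies $E_\tau\ge\ep sE_{ss}+AE_s+nE$ on $\mathcal I$, and $E\ge1$ where $|s-s_0|=3C_0h$. The derivative of $r\mapsto nr(1-W-r)$ is at most $n$ for $r\ge0$. So $Q_++E$ is a supersolution and $(Q_--E)_+$ is a subsolution of \eqref{q}, with $A$ and $W$ regarded as given. The comparison principle applies. No boundary condition is needed at $s=0$, which is the point $x=0$.
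\end{proof}

\begin{lem}\label{harnack}
Fix $\gamma,s_1>0$, and let $q$ be defined for $\tau\ge-n^{-1/2}$. If $n$ is large, $s_0\in[s_1,S']$, $\tau_0\ge0$ and $q(s_0,\tau_0)\le e^{-n\gamma}$, then $\av q(s_0,\tau_0)\le1/n$.
\end{lem}

\begin{proof}
Let $h=n^{-3/4}$. In the variables $s/\ep$ and $\tau/\ep$, equation \eqref{q} is, near $s_0$, a linear uniformly parabolic equation in one space variable. Its coefficients are bounded independently of $n$. We apply the parabolic Harnack inequality \cite{Li} along a chain of $O(h/\ep)=O(n^{3/4})$ cylinders of fixed size. This gives
$$
q(s,\tau_0-h)\le e^{O(n^{3/4})}q(s_0,\tau_0)\le e^{-n\gamma/2}\qquad\text{for }|s-s_0|\le3C_0h.
$$
By Lemma \ref{local}, $q(s,\tau_0)\le n^{-2}$ for $|s-s_0|\le C_0h$. The remaining values of $s$ have total weight at most $e^{-nC_0h/S'}\le n^{-2}$ in $\av q(s_0,\tau_0)$.
\end{proof}

Now let $q_n$ be solutions, along a sequence $n\to\infty$, which are primed at time $0$ with functions $g_n$. We work on the time interval $[0,B^2]$. After passing to a subsequence, $g_n\to g\in\mathcal G$ locally uniformly, and $(q_n,z_n,W_n)$ converges weakly-$*$ in $L^\infty$. From here on $(q,z,W)$ denotes the limit. By \eqref{Wz}, it satisfies $z_s=\lambda(z-Bq)$ and $W_s=W-z$. Since these functions are bounded,
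\begin{equation}\label{lim}
W(s,\tau)=B\int_0^\infty k(y)q(s+y,\tau)\,dy,\qquad W-W_s=z=\lambda B\int_0^\infty e^{-\lambda y}q(s+y,\tau)\,dy\ge0,
\end{equation}
where $k(y)=\frac\lambda{\lambda-1}(e^{-y}-e^{-\lambda y})$. It is essential that $k(0)=0$.

A {\it particle} is a solution $X\ge0$ of $X'=XW(X,\tau)$. Particles move outward and do not cross. The $W_n$ are uniformly Lipschitz in $s$, so their time integrals, and hence their flows, converge locally uniformly. Put
$$
I_X(\sigma,\tau)=\int_\sigma^\tau\big(W(X(r),r)-1\big)dr .
$$
Define
$$
d^-_0=(g-\eta)_+{\bf 1}_{[0,S)},\qquad d^+_0(s)=\eta+\min\{s,\ g(s)+S(s-S+1)_+\}.
$$
Thus $d_0^+=g+\eta$ on $[0,S-1]$ and $d_0^+=s+\eta$ for $s\ge S$. We define $d^\pm$ along each particle by
\begin{equation}\label{dpm}
d^\pm(X(\tau),\tau)=\max\Big\{d_0^\pm(X(0))+I_X(0,\tau),\ \max_{0\le\sigma\le\tau}I_X(\sigma,\tau)\Big\}.
\end{equation}
The function $d^+$ is locally Lipschitz. Finally, let $d_n=-\frac1n\log q_n\ge0$. Let $d_*(s,\tau)$ and $d^*(s,\tau)$ be the lower and upper limits of $d_n(s',\tau')$ as $n\to\infty$ and $(s',\tau')\to(s,\tau)$ with $\tau'\ge0$.

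\begin{prop}\label{limit}
For $0\le s<S'$ and $0\le\tau<B^2$ the following hold.
\begin{description}
\item[(i)] $d^-\le d_*\le d^*\le d^+$.
\item[(ii)] $q_n(s,\tau)\ge\zeta(s)\exp\big(-n(s+d^+(0,\tau)+o(1))\big)$, uniformly.
\item[(iii)] $q=0$ a.e.\ on $\{d^->0\}$, and $q\ge1-W$ a.e.\ on $\{d^+=0\}$.
\end{description}
\end{prop}

\begin{proof}
We use barriers $P=e^{-n\phi}$, where $\phi$ depends on $n$ but $\phi_s$ and $\phi_{ss}$ are locally bounded uniformly in $n$. Since $n\ep\to0$,
\begin{equation}\label{bar}
\begin{gathered}
P_\tau-\ep sP_{ss}-AP_s-nP(1-W_n-q_n)=-nP\mathcal B,\\
\mathcal B=\phi_\tau+sW_n\phi_s+1-W_n-q_n-Bs\av{q_n}\phi_s+o(1).
\end{gathered}
\end{equation}
For $\gamma\in(0,\eta)$, let $\Pi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\gamma]$ and to $0$ on $[2\gamma,\infty)$.

\smallskip
\noindent{\bf Step 1.} Suppose that, on $[0,S']$,
$$
\phi\ge\gamma,\qquad\phi_\tau+sW_n\phi_s\ge W_n-1+\frac\gamma2,
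$$
and that $q_n>\zeta e^{-n\phi}$ at $\tau=0$. We claim that this last inequality persists if $n$ is large.

At a first contact point we have $s<S'$ and $q_n\le e^{-n\gamma}$. Replacing $P$ by $\zeta P$ adds to $\mathcal B$ the term
$$
\frac2n\Big(\frac{\ep s}{(S'-s)^2}-\frac{A-2n\ep s\phi_s}{S'-s}\Big).
$$
Fix $s_1\in(0,1)$ with $Bs_1\sup|\phi_s|\le\gamma/4$. If $s\le s_1$, the added term is $o(1)$. If $s\ge s_1$, then $\av{q_n}\le1/n$ by Lemma \ref{harnack}. So $A-2n\ep s\phi_s\le O(n\ep)$, and minimizing over $S'-s$ shows that the added term is at least $-O(n\ep)$. In both cases the total is at least $\gamma/4-o(1)>0$. The barrier is then a strict subsolution at the contact point, which is impossible.

We apply the claim to the solution of
$$
\phi_\tau+sW_n\phi_s=W_n-1+\gamma+\Pi(\phi)
$$
with a fixed smooth initial value $\phi_0>d_0^+$. The derivative bounds follow from those on $W_n$, and $\phi\ge\gamma$. Integrating along characteristics from the last time at which $\phi\le2\gamma$, or from $0$ if there is none, we find
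$$
d^*(X(\tau),\tau)\le\max\big\{\phi_0(X(0))+I_X(0,\tau),\ 2\gamma+\max_{\sigma\le\tau}I_X(\sigma,\tau)\big\}+\gamma\tau .
$$
Letting $\gamma\to0$ and $\phi_0\to d_0^+$ gives $d^*\le d^+$.

By \eqref{Wz}, $(W_n)_s\le W_n+o(1)$. Hence $W_n(0,\tau)\ge e^{-s}W_n(s,\tau)-o(1)\ge(1-s)W_n(s,\tau)-o(1)$. So the claim also applies to $\phi=s+p(\tau)$, where $p'=W_n(0,\tau)-1+\gamma+\Pi(p)$ and $p(0)=\eta+\gamma$. This gives (ii).

\smallskip
\noindent{\bf Step 2.} Fix a particle and let $D(\tau)=d_*(X(\tau),\tau)$. Lemma \ref{local} gives $D(0)\ge d_0^-(X(0))$. Since $q_n\le1$, it also gives, for small $h$,
\begin{equation}\label{birth}
D(\tau)\ge I_X(\sigma,\tau)-O(h^2)\qquad\text{if }0\le\tau-\sigma\le h.
\end{equation}
We claim moreover that
\begin{equation}\label{keep}
D(\tau)\ge D(\sigma)+I_X(\sigma,\tau)\qquad\text{if }D(\sigma)+I_X(\sigma,\cdot)>0\text{ on }[\sigma,\tau].
\end{equation}

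To see this, choose a smooth function $\phi(\cdot,\sigma)\le D(\sigma)-\gamma$, with equality at $X(\sigma)$, which equals $-1$ outside a small neighborhood of $X(\sigma)$. Then $q_n<e^{-n\phi}$ at time $\sigma$ for large $n$. Extend $\phi$ by solving
$$
\phi_\tau+sW_n\phi_s=W_n-1-\gamma-2B\,\Pi(\phi).
$$
Negative values stay negative along characteristics, and $q_n\le1$. So a first contact of $q_n$ with $e^{-n\phi}$ can occur only in the bounded set where $\phi\ge0$. At that time $q_n\le\min\{1,e^{-n\phi}\}$ everywhere.

If $\phi\ge\gamma$ at the contact point, then $\av{q_n}=o(1)$ there. If $0\le\phi<\gamma$ and $\phi_s<0$, then $\av{q_n}\le(1+s|\phi_s|)^{-1}+o(1)$. In all cases $-Bs\av{q_n}\phi_s\le B\,\Pi(\phi)+o(1)$. Hence $\mathcal B<0$ in \eqref{bar}, and there is no contact. For small $\gamma$ and large $n$, $\Pi(\phi)$ vanishes along the characteristics that start near $X(\sigma)$. Letting $\gamma\to0$ proves \eqref{keep}.

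Now let $0\le\tau-\sigma\le h$. If the condition in \eqref{keep} fails at some time $\sigma_1\in[\sigma,\tau]$, we use \eqref{birth} on $[\sigma_1,\tau]$. In either case $D(\tau)\ge D(\sigma)+I_X(\sigma,\tau)-O(h^2)$. Summing over a fine partition gives $D(\tau)\ge D(\sigma)+I_X(\sigma,\tau)$ for all $\sigma\le\tau$. Hence $d_*\ge d^-$.

\smallskip
\noindent{\bf Step 3.} The first part of (iii) follows from (i). At almost every point $(s_0,\tau_0)$ of $\{d^+=0\}$, the function $d^+$ is differentiable with zero gradient. We apply Lemma \ref{local} there. As $Q_-\le1$, integrating the equation for $\frac1n\log Q_-$ gives
$$
\int_{\tau_0}^{\tau_0+h}Q_-\,d\tau\ge\int_{\tau_0}^{\tau_0+h}\big(1-\max_{\mathcal I}W_n\big)d\tau-\max_{\mathcal I}d_n(\cdot,\tau_0).
$$
Let $n\to\infty$ and use (i). Then the mean of $q+W-1$ over $\{|s-s_0|\le C_0h,\ 0\le\tau-\tau_0\le h\}$ has nonnegative lower limit as $h\to0$. Lebesgue's differentiation theorem completes the proof.
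\end{proof}

\section{Solutions that do not converge}

In this section we follow the limit through one cycle and prove Theorem B. We keep the setting of Proposition \ref{limit}. The constants $c,C>0$, and those implied by $O(\cdot)$, now depend only on $\lambda$, and $B$ is large in terms of $\lambda$. Statements about $q$, $z$ and $W$ hold almost everywhere.

Put $\delta=B^{-2/3}$, and define the {\it front} $R(\tau)$ by $g(R(\tau))=\tau+2\eta$. Then $1\le R'\le4+R$. We write $\tau[r]=g(r)-2\eta\le r$ for the time at which $R=r$. The first lemma shows that a dense shell travels with the front.

\begin{lem}\label{shell}
For $0\le\tau\le\tau[S/2]$ the following hold.
\begin{description}
\item[(i)] $q=0$ for $R<s<S$.
\item[(ii)] A particle with $X\le S/2$ and $R-X\le\delta$ satisfies $(R-X)'\ge\frac12$.
\item[(iii)] $d^+=0$ and $q\ge\frac12$ for $R-\delta<s<R-\delta/2$.
\item[(iv)] $W\ge cB^{1/3}$ for $R-5\le s\le R-\frac12$, and $z\ge cB^{1/3}$ for $R-5\le s\le R-\delta$.
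\item[(v)] Let $\ell\in\{1,3\}$. If a particle has $X\ge R-\ell\ge1$ at some time, then $X>R-\ell$ afterwards.
\item[(vi)] If $R\ge3$, then $q=0$ for $s\le R-1$.
\end{description}
\end{lem}

\begin{proof}
(i) Fix $\tau$ and let $\xi=g^{-1}(\tau+\eta)\le R(\tau)-\eta$. Since $W\ge0$, the particles starting in $(\xi,S)$ have $d^->0$ up to time $\tau$. So up to that time $q=0$ between $S$ and the particle $X$ that starts at $\xi$. By \eqref{lim}, $W(X)\le CBe^{X-S}\le B^{-40}$ while $X\le S/2$. Hence $X(\tau)<\xi+\eta\le R(\tau)$.

(ii) By (i) and $k(y)\le\lambda y$,
\begin{equation}\label{small}
W\le CB(R-s)_+^2+B^{-40}\qquad\text{for }s\le S/2.
\end{equation}
So $X'\le CSB^{-1/3}\le\frac12$ when $R-X\le\delta$.

(iii) Let $X$ be the particle through such a point $(s,\tau)$. By (ii), $R-X\le\delta$ on all of $[0,\tau]$,and $R-X\ge0$ only during a time of length at most $2\delta$. Hence $W(X)\le\frac12$ on $[0,\tau]$, and $\int_0^\tau W(X)\le CB\delta^3=C\eta$ by \eqref{small}. Therefore
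\begin{equation}\label{forget}
d_0^+(X(0))+I_X(0,\tau)\le g(s)-g(R)+C\eta\le-\frac\delta{2(4+S)}+C\eta<0 .
\end{equation}
Thus $d^+=0$ by \eqref{dpm}, and $q\ge1-W\ge\frac12$ by Proposition \ref{limit}(iii).

(iv) This follows from (iii) and \eqref{lim}, because $B\delta=B^{1/3}$.

(v) A particle with $X\ge\frac12$ which is near $R-\ell$ has speed at least $cB^{1/3}>R'$, by (iv).

(vi) By (v), a particle with $X(\tau)\le R(\tau)-1$ has $X\le R-1$ on $[\tau[2],\tau]$. By (iv), $W(X)\ge cB^{1/3}$ on $[\tau[2],\tau[3]]$, an interval of length at least $\frac17$. So $d^-\ge I_X(\tau[2],\tau)\ge cB^{1/3}-S>0$.
\end{proof}

Put $\tau_*=\tau[4]$ and $\tau_1=\tau[S/3]$. Let $Y$ be the particle with $Y(\tau_1)=S/3-3$. We call the particles $X\le Y$ {\it inner}. The next lemma shows that they forget their initial state and acquire a new profile of the right shape.

\begin{lem}\label{inner}
There is $D_*\in[cB^{1/3},4B]$ such that every inner particle satisfies
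\begin{equation}\label{reset}
d^\pm(X(\tau_*),\tau_*)=D_*+O(B^{-2}).
\end{equation}
Moreover, regard $\Gamma=\int_{\tau_*}^{\tau_1}W(X)\,d\tau$ as a function of $s=X(\tau_1)\in[0,S/3-3]$. Then
\begin{equation}\label{slope}
\frac{1-e^{-s/4}}s\le\Gamma'(s)\le\frac{1-e^{-s}}s .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{shell}(v), inner particles satisfy $X\le R-3$ on $[\tau_*,\tau_1]$. By Lemma \ref{shell}(iv), $(\log X)'\ge cB^{1/3}$ on $[\tau[4],\tau[5]]$. Hence
$$
X(\tau_*)\le e^{-cB^{1/3}}X(\tau[5])\le2e^{-cB^{1/3}}.
$$
Since $|W_s|\le B$, it follows that on $[0,\tau_*]$ the function $I_X$ differs by $O(B^{-2})$ from the function $I_0$ of the particle at the origin.

Let $D_*=\max_{\sigma\le\tau_*}I_0(\sigma,\tau_*)$. It lies in the stated range by Lemma \ref{shell}(iv). By \eqref{forget} at $s=0$ and $\tau=\tau[3\delta/4]$, we have $\eta+I_0(0,\tau_*)\le D_*$. Now \eqref{reset} follows from \eqref{dpm}.

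On $[\tau_*,\tau_1]$ we have $q=0$ on $[X,X+2]$, by Lemma \ref{shell}(vi). For $y\ge2$,
$$
-\frac{k'(y)}{k(y)}=1-\frac{\lambda-1}{e^{(\lambda-1)y}-1}\in\Big[\frac12,1\Big].
$$
So $W/2\le W_s\le W$ along $X$. Let $s>0$ and $\xi=X(\tau_*)\le s/2$. Then $\Gamma=\log(s/\xi)$ and $\int_{\tau_*}^{\tau_1}XW=s-\xi\in[s/2,s]$. Differentiating the flow gives
$$
1-s\Gamma'(s)=\frac{d\log\xi}{d\log s}=\exp\Big(-\int_{\tau_*}^{\tau_1}XW_s\,d\tau\Big)\in[e^{-s},e^{-s/4}],
$$
which is \eqref{slope}.
\end{proof}

After time $\tau[S/2]$ we no longer control the influence of the region $s>S'$. The next lemma shows that it cannot keep the inner particles from covering $[0,S]$.

\begin{lem}\label{push}
$Y(\tau)\ge S+1$ for $\tau\ge CS^2$.
\end{lem}

\begin{proof}
Let $Z$ be the particle with $Z(0)=1$. By Lemma \ref{shell}(ii) and (v),
$$
R-3\le Y<R-1\le Z\le R-\delta\qquad\text{on }[\tau_1,\tau[S/2]].
$$
This interval has length at least $\frac13$. Let $\mathcal E=\int_Y^Ze^{-s}s^{-1}ds$. By \eqref{lim}, at all times
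$$
\mathcal E'=e^{-Z}W(Z)-e^{-Y}W(Y)=-\int_Y^Ze^{-s}z\,ds\le0 .
$$
On the interval above, $\mathcal E'\le-cB^{1/3}\mathcal E$ by Lemma \ref{shell}(iv). So $\mathcal E\le e^{-cB^{1/3}}$ for all $\tau\ge\tau[S/2]$. Consequently $Y\ge S+1$ once $Z\ge S+2$. It therefore suffices to show that $Z$ crosses each interval $[r,r+1]$, $1\le r\le S+2$, in time at most $CS$.

Suppose that $Z\in[r,r+1]$ during a time interval of length $T_0$. Then $\int rW(Z)\,d\tau\le1$. Let $\varphi\ge0$ be a translate of a fixed smooth function of integral one, supported in $(r+2,r+3)$. By \eqref{lim},
$$
\int q\varphi\,ds\le CW(Z),\qquad\text{and}\qquad W_s\le W\le e^3W(Z)\ \text{ on }{\rm supp}\,\varphi .
$$
Particles in ${\rm supp}\,\varphi$ started in $[1,S']$. So they satisfy $I_X\le\log S'$, and $d^+\le CS$ there. By \eqref{dpm} and Proposition \ref{limit}(iii),
$$
1\le W+q-d^+_\tau-sWd^+_s\qquad\text{a.e.}
$$
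We multiply by $\varphi$, integrate by parts in $s$, and use $(sW\varphi)_s\le CrW(Z)$. This gives
$$
T_0\le C\int W(Z)\,d\tau+CS+CS\int rW(Z)\,d\tau\le CS,
$$
as required.
\end{proof}

\begin{prop}\label{cycle}
Let $B$ be large. There is $n_0$ such that the following holds for $n\ge n_0$. Every solution of \eqref{q} that is primed at time $0$ is primed again at some time $T\in[1,B^2]$, and it satisfies $q(0,\tau)\le e^{-3n}$ for some $\tau\in(0,T)$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of counterexamples $q_n$ with $n\to\infty$, to which the preceding results apply. Put
$$
T_1=\tau_*+D_*+\Gamma(0),\qquad T=T_1-B^{-3/2}.
$$
Then $cB^{1/3}\le T\le CBS$. In particular $\tau_1<T<B^2$, and $Y(T)\ge S+1$ by Lemma \ref{push}.

For an inner particle let $p(\tau)=D_*+I_X(\tau_*,\tau)$. This is positive on $[\tau_*,\tau_1]$. For $\tau_1\le\tau\le T$,
\begin{equation}\label{p}
p(\tau)=T_1-\tau+\Gamma(X(\tau_1))-\Gamma(0)+\int_{\tau_1}^\tau W(X)\ \ge\ B^{-3/2}.
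\end{equation}
Hence \eqref{dpm} and \eqref{reset} give $d^\pm=p+O(B^{-2})$ along $X$ on $[\tau_*,T]$. In particular $q=0$ on $[0,S/3-3]$ for $\tau_1\le\tau\le T$.

Define $g_1=\Gamma-\Gamma(0)$ on $[0,S/4]$, and extend it continuously by $g_1'(s)=1/s$ for $s>S/4$. By \eqref{slope}, $g_1\in\mathcal G$ and
$$
|\Gamma-\Gamma(0)-g_1|\le e^{-S/16}\le B^{-2}\qquad\text{on }[0,S/3-3].
$$
If $X(\tau_1)\ge S/4$, then
$$
\int_{\tau_1}^TW(X)=\log\frac{X(T)}{X(\tau_1)}=g_1(X(T))-g_1(X(\tau_1)).
$$
If $X(\tau_1)<S/4$, note that $W\le CBe^{-S/12}\le B^{-7}$ on $[0,S/4+1]\times[\tau_1,T]$. So both $\int_{\tau_1}^TW(X)$ and $X(T)-X(\tau_1)$ are $O(B^{-2})$. In both cases \eqref{p} gives $p(T)=g_1(X(T))+O(B^{-3/2})$. Since $Y(T)\ge S+1$, we conclude that
$$
|d^\pm(s,T)-g_1(s)|\le\eta/2\qquad\text{for }0\le s\le S.
$$

By Proposition \ref{limit}(i) and (ii), $q_n$ is primed at time $T$ for large $n$. Also $d_*(0,\tau_*)\ge D_*>3$, so $q_n(0,\tau_*)\le e^{-3n}$ for large $n$. This contradicts the choice of the $q_n$.
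\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $\kappa>1$ so that Proposition \ref{cycle} applies whenever $B>1/(\kappa-1)$, and let $L=2(S'+1)$. The initial function satisfies $0\le q(\cdot,0)\le1$, and $q(s,0)=e^{-ns}$ on $[0,S'+1]$.

Apply Lemma \ref{local} with $h=n^{-1/2}$. The error term is $2e^{\sqrt n-C_0n}$, and $C_0>S'+1$. So we obtain
$$
-\frac1n\log q(s,n^{-1/2})=s+o(1)\qquad\text{uniformly on }[0,S'].
$$
For large $n$ the solution is therefore primed at time $n^{-1/2}$, with $g(s)=s$.

We now apply Proposition \ref{cycle} repeatedly. There are times $T_j\to\infty$ at which the solution is primed, so that $q(0,T_j)\ge e^{-n\eta}$. Between any two of them, $q(0,\tau)\le e^{-3n}$ at some time. In the original variables $u=\frac ab(B+1)q$, and $(B+1)e^{-3n}\le e^{-N}$ for large $N=2n$. The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaWi} X. Bai and M. Winkler, Equilibration in a fully parabolic two-species chemotaxis system with competitive kinetics, {\it Indiana Univ. Math. J.} {\bf 65} (2016).

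\bibitem{BaSh} L. Bao and W. Shen, Logistic type attraction-repulsion chemotaxis systems with a free boundary or unbounded boundary. I. Asymptotic dynamics in fixed unbounded domain, arXiv:1812.09860.

\bibitem{BaPe} G. Barles and B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, {\it RAIRO Mod\'el. Math. Anal. Num\'er.} {\bf 21} (1987).

\bibitem{EvSo} L. C. Evans and P. E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, {\it Indiana Univ. Math. J.} {\bf 38} (1989).

\bibitem{HaHe} F. Hamel and C. Henderson, Propagation in a Fisher-KPP equation with non-local advection, {\it J. Funct. Anal.} {\bf 278} (2020); arXiv:1709.00923.

\bibitem{HeZh} X. He and S. Zheng, Convergence rate estimates of solutions in a higher dimensional chemotaxis system with logistic source, {\it J. Math. Anal. Appl.} {\bf 436} (2016).

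\bibitem{KeSe} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, {\it J. Theoret. Biol.} {\bf 26} (1970).

\bibitem{Li} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Luca} M. Luca, A. Chavez-Ross, L. Edelstein-Keshet and A. Mogilner, Chemotactic signaling, microglia, and Alzheimer's disease senile plaques: is there a connection?, {\it Bull. Math. Biol.} {\bf 65} (2003).

\bibitem{SaSh1} R. B. Salako and W. Shen, Global existence and asymptotic behavior of classical solutions to a parabolic-elliptic chemotaxis system with logistic source on $\R^N$, {\it J. Differential Equations} {\bf 262} (2017); arXiv:1608.02031.

\bibitem{SaSh} R. B. Salako and W. Shen, Global classical solutions, stability of constant equilibria, and spreading speeds in attraction-repulsion chemotaxis systems with logistic source on $\R^N$, {\it J. Dynam. Differential Equations} {\bf 31} (2019); arXiv:1612.00924.

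\bibitem{Sh} W. Shen, Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source, arXiv:2605.04401.

\bibitem{TeWi} J. I. Tello and M. Winkler, A chemotaxis system with logistic source, {\it Comm. Partial Differential Equations} {\bf 32} (2007).

\bibitem{Wi} M. Winkler, Boundedness in the higher-dimensional parabolic-parabolic chemotaxis system with logistic source, {\it Comm. Partial Differential Equations} {\bf 35} (2010).

\bibitem{Wr} E. M. Wright, A non-linear difference-differential equation, {\it J. Reine Angew. Math.} {\bf 194} (1955).

\end{thebibliography}

\end{document}
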